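\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ql}{\mathbf{Q}_{\ell}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mh}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Numerically trivial automorphisms of irregular surfaces\\ in positive characteristic}
\author{Claude}
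\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the finite groups acting faithfully on a surface of general type of irregularity at least three in characteristic $p>0$ and trivially on its $\ell$-adic cohomology, outside two extremal cases.
They are the cyclic groups for non-uniruled surfaces, and the groups of affine transformations of finite fields for uniruled surfaces.
Every cyclic group already occurs on a surface of maximal Albanese dimension, so that the rigidity theorem of Cai, Liu and Zhang fails for such surfaces in every positive characteristic.
We show that the rigidity theorem remains true if the Albanese morphism is generically smooth over its image.
\end{abstract}

\section*{Introduction}

An automorphism of a curve of genus at least two is determined by its action on cohomology.
For a surface $S$ of general type this is no longer true, and the automorphisms acting trivially on rational cohomology are called numerically trivial.
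Over the complex numbers their study goes back to Peters \cite{pe}.
Cai \cite{ca} proved that there are at most four of them if $\chi(\mathcal{O}_S)>188$, which gives a bound independent of $S$.
Cai, Liu and Zhang \cite{clz} proved the rigidity theorem that the identity is the only one if the irregularity $q(S)$ is at least three.
These results rest on Hodge theory, which shows that a numerically trivial automorphism fixes every $2$-form.

We ask what becomes of the rigidity theorem over an algebraically closed field $k$ of characteristic $p>0$.
Numerically trivial automorphisms in this setting have been studied for Enriques surfaces \cite{dm}, but we know of no treatment of surfaces of general type.
The closest examples are the surfaces of Raynaud \cite{ra2} and Mukai \cite{mk}.
They are cyclic coverings of ruled surfaces, of degree prime to $p$, with the same Betti numbers as the ruled surfaces.
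Their covering groups are therefore numerically trivial.
These surfaces are uniruled, and they leave open both the non-uniruled case and the list of possible groups.

Let $q(S)$ be the dimension of the Albanese variety and $e(S)$ the $\ell$-adic Euler characteristic.
Our answer is as follows.

\begin{thm}[Theorem \ref{thmmain}]
\label{thmintro}
Let $G$ be a finite group.
\begin{enumerate}
\item $G$ acts faithfully and numerically trivially on a non-uniruled surface $S$ of general type with $q(S)\ge 3$ and $e(S)\neq 0$ if and only if $G$ is cyclic.
\item $G$ acts faithfully and numerically trivially on a uniruled surface $S$ of general type with $q(S)\ge 3$ and $b_2(S)\neq 2$ if and only if $G$ is isomorphic to a subgroup of $\F_Q\rtimes\F_Q^{\times}$ for a power $Q$ of $p$.
\end{enumerate}
\end{thm}

\noindent
The order of $G$ may be divisible by any power of $p$.
In (i) we can take $S$ minimal, of maximal Albanese dimension and of any prescribed irregularity $\ge 3$.
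All the actions which we construct are trivial also on cohomology with finite coefficients prime to $p$.

The classification does not cover the non-uniruled surfaces with $e(S)=0$ and the uniruled surfaces with $b_2(S)=2$.
For these we prove only that $G$ is a subgroup of an elliptic curve or of $\mathrm{PGL}_2$ respectively (Corollary \ref{corall}).
We do not know whether further groups occur there.

The proof has two parts.
For the restrictions on $G$, we replace Hodge theory by index formulas for constructible sheaves.
Weissauer's theorem \cite{we} on perverse sheaves with vanishing Euler characteristic produces a fibration over a curve of genus at least two.
It plays the role of the generic vanishing theory for coherent sheaves in \cite{clz}.
The Grothendieck--Ogg--Shafarevich formula then shows that $G$ acts trivially on the cohomology of each fiber.
So the general fiber is a singular curve of geometric genus at most one, and the structure of $G$ can be read off from a degenerate fiber.

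For the existence, we start from a surface $Y$ on which the action of $G$ extends to a connected group, and is thus trivial on cohomology by homotopy invariance.
Pseudo-elliptic surfaces of this kind appear in \cite{cl}.
We then pass to a purely inseparable covering, which is of general type but has the same cohomology.
The use of inseparable coverings of products of curves follows \cite{kt} and \cite{li}.
The covering is singular, and the difficulty is to prevent $G$ from permuting the exceptional curves.
We place all the singular points on curves fixed by $G$, and arrange that the graphs of their resolutions have no relevant symmetry.

Section \ref{spre} collects the definitions and the two index theorems.
In Subsection \ref{ssfib} we construct the fibration and study the action on its fibers, and in Subsection \ref{ssdeg} we examine the degenerate fibers.
The singularities of the coverings are resolved in Subsection \ref{sssing}, and the examples are built in Subsection \ref{ssex}.
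Section \ref{smain} contains the main theorem, its corollaries and its proof.

\tableofcontents

\section{Actions on cohomology}
\label{spre}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $\ell\neq p$ is a prime number.
A \textit{surface} is a smooth projective connected surface over $k$, not necessarily minimal.
Cohomology is \'etale cohomology, with coefficients in $\Ql$ unless they are displayed.
We write $b_i(X)$ for the Betti numbers and $e(X)$ for their alternating sum.
The automorphism group of a surface of general type is finite \cite{ml}.

\begin{defn}
Let a finite group act on a proper scheme $X$ over an algebraically closed field of characteristic $p$.
\begin{enumerate}
\item The action is \textit{numerically trivial} if it is trivial on $H^*(X,\Ql)$.
\item The action is \textit{cohomologically trivial} if it is trivial on $H^*(X,\Z/m\Z)$ for every $m$ prime to $p$.
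\end{enumerate}
\end{defn}

A cohomologically trivial action is numerically trivial.

\begin{lem}[Homotopy invariance, cf.\ {\cite[Proposition 6.4]{dl}}]
\label{lemhom}
An action on a proper $k$-scheme $X$ which extends to a smooth connected algebraic group $\mathcal{G}$ is cohomologically trivial.
\end{lem}

\begin{proof}
The higher direct images of $\Z/m\Z$ under $\mathcal{G}\times X\to\mathcal{G}$ are constant sheaves.
The action defines endomorphisms of them, which are constant since $\mathcal{G}$ is connected.
\end{proof}

\begin{lem}
\label{lemcurve}
Let $F$ be a smooth projective connected curve of genus $\gamma$ over an algebraically closed field, and $g\neq 1$ an automorphism acting trivially on $H^1(F)$.
Then $\gamma\le 1$.
If $\gamma=1$, then $g$ is a translation.
\end{lem}

\begin{proof}
By the Lefschetz formula, $g$ has $2-2\gamma$ fixed points, counted with positive multiplicities.
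\end{proof}

\begin{thm}[Grothendieck--Ogg--Shafarevich formula, \cite{ra1}]
\label{thmgos}
Let $B$ be a smooth projective connected curve over $k$ and $\mathcal{F}$ a constructible $\Ql$-sheaf on $B$ of generic rank $n$.
Then
\[
\chi(B,\mathcal{F})=n\,e(B)-\sum_{t\in B(k)}(n-\dim\mathcal{F}_t+\Sw_t\mathcal{F}),
\]
where $\Sw_t\mathcal{F}\ge 0$ is the Swan conductor.
\end{thm}

\begin{thm}[Weissauer \cite{we}]
\label{thmwe}
Let $A$ be an abelian variety over $k$ and $\mk$ a perverse $\overline{\mathbf{Q}}_\ell$-sheaf on $A$, both defined over a finitely generated subfield of $k$.
If $\chi(A,\mk)=0$, then each simple constituent of $\mk$ is invariant under the translations by some non-zero abelian subvariety of $A$.
\end{thm}

\section{Fibrations}
\subsection{The action on the fibers}
\label{ssfib}

A \textit{fibration} is a morphism $f\colon S\to B$ from a surface to a smooth projective curve with $f_*\mathcal{O}_S=\mathcal{O}_B$.
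We put $K=k(B)$.
The generic fiber is normal and geometrically irreducible.
Hence the normalization $F$ of the reduced geometric generic fiber is universally homeomorphic to the geometric generic fiber.
We call the genus $\gamma$ of $F$ the \textit{geometric genus} of $f$.

For $t\in B(k)$, let $m_t$ be the number of irreducible components of the fiber $S_t$.
We say that $S_t$ is \textit{degenerate} if $m_t>1$ or $b_1(S_t)\neq 2\gamma$.

\begin{lem}
\label{lemeuler}
Let $f\colon S\to B$ be a fibration.
\begin{enumerate}
\item The specialization map $H^1(S_t)\to H^1(F)$ is injective for every $t\in B(k)$.
\item We have $e(S)\ge(2-2\gamma)e(B)$, with equality if and only if no fiber is degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $R$ be the henselization of $B$ at $t$ and $L$ its fraction field.
Since $S_R$ is normal, $H^1(S_t)=H^1(S_R)$ injects into $H^1(S_L)$.
The kernel of $H^1(S_L)\to H^1(F)$ is $H^1(L)$, which is spanned by the Kummer class of a uniformizer.
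The residue of this class along a component of $S_t$ is the multiplicity of the component, so it is not zero.
Thus the kernel meets $H^1(S_R)$ trivially.

(ii) Theorem \ref{thmgos} for the sheaves $R^if_*\Ql$ gives
\[
e(S)=(2-2\gamma)e(B)+\sum_t\bigl((m_t-1)+(2\gamma-b_1(S_t))+\Sw_tR^1f_*\Ql\bigr).
\]
All the terms of the sum are non-negative by (i).
If $b_1(S_t)=2\gamma$, then the inertia group acts trivially on $H^1(F)$ and the Swan conductor vanishes.
\end{proof}

\begin{prop}
\label{propfiber}
Let a finite group $G\neq 1$ act faithfully and numerically trivially on a surface $S$.
Let $f\colon S\to B$ be a fibration with $g(B)\ge 2$.
\begin{enumerate}
\item We have $f\circ g=f$ for every $g\in G$.
\item The action of $G$ on every geometric fiber of $f$ is numerically trivial.
\item We have $\gamma\le 1$. If $\gamma=1$, then $G$ acts on $F$ by translations.
\end{enumerate}
\end{prop}

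\begin{proof}
(i) The curve $g(S_t)$ is numerically equivalent to $S_t$, so it is contracted by $f$.
Hence $g$ induces an automorphism of $B$.
It acts trivially on $H^1(B)\subset H^1(S)$, and is the identity by Lemma \ref{lemcurve}.

(ii) Let $\mk$ be the direct summand of $Rf_*\Ql$ defined by the idempotent
\begin{equation}
\label{eqidem}
1-\frac{1}{|G|}\sum_{g\in G}g,
\end{equation}
and let $\mh^i$ be its cohomology sheaves.
By assumption $H^*(B,\mk)=0$.
We have $\mh^0=0$ since the fibers are connected, and $\mh^2$ has finite support since $F$ is irreducible.
Let $n$ be the generic rank of $\mh^1$.
Theorem \ref{thmgos} gives
\[
0=\chi(B,\mk)=(2g(B)-2)n+\sum_t\bigl((n-\dim\mh^1_t)+\Sw_t\mh^1+\dim\mh^2_t\bigr).
\]
By Lemma \ref{lemeuler} (i) we have $\dim\mh^1_t\le n$, so every term vanishes.
Therefore $n=0$ and $\mh^1=\mh^2=0$.

(iii) The function field of $F$ contains $k(S)$, so $G$ acts faithfully on $F$.
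We conclude by (ii) and Lemma \ref{lemcurve}.
\end{proof}

\begin{prop}
\label{propexist}
Let a finite group $G\neq 1$ act faithfully and numerically trivially on a surface $S$ with $q(S)\ge 3$.
Then there is a fibration $f\colon S\to B$ with $g(B)\ge 2$.
\end{prop}

\begin{proof}
Since $G$ acts trivially on $H^1(S)$, it acts on the Albanese variety by translations.
Let $A$ be the quotient by this finite group of translations and $\alpha\colon S\to A$ the induced morphism.
Then $\alpha$ is $G$-invariant, and its image $Z$ is contained in no translate of a proper abelian subvariety.
If $Z$ is a curve, then its geometric genus is at least $q(S)$, and we take the Stein factorization of $\alpha$.

Suppose $\dim Z=2$.
Then $\alpha$ is semismall, so $R\alpha_*\overline{\mathbf{Q}}_\ell[2]$ is perverse.
Let $\mk$ be its direct summand defined by (\ref{eqidem}).
It is defined over a finitely generated field, and $H^*(A,\mk)=0$.
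Its support is $Z$, since $G$ acts freely on a general fiber of $S\to Z$.
By Theorem \ref{thmwe} for a constituent with support $Z$, the surface $Z$ is stable under a non-zero abelian subvariety $E$.
Since $\dim A\ge 3$, the surface $Z$ is not a translate of $E$.
Hence $E$ is an elliptic curve, and $Z/E\subset A/E$ is a curve of geometric genus at least $q(S)-1\ge 2$.
We take the Stein factorization of $S\to Z/E$.
\end{proof}

\subsection{Degenerate fibers}
\label{ssdeg}

\begin{lem}
\label{lembranch}
Let a finite group $G$ act numerically trivially on a connected, reduced and reducible projective curve $D$ over $k$.
Then $G$ stabilizes each irreducible component $\Gamma$ of $D$ and fixes a point of the normalization of $\Gamma$.
\end{lem}

\begin{proof}
The first assertion follows from the action on $H^2(D)$.
Let $\Delta$ be the bipartite graph whose vertices are the components and the singular points of $D$, and whose edges are the branches at the singular points.
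Since $H^1(\Delta,\Ql)$ embeds equivariantly in $H^1(D)$, the action on $H_1(\Delta,\mathbf{Q})$ is trivial.

Let $c$ be a simple path from $\Gamma$ to another component, regarded as a $1$-chain.
Its end points are fixed, so $g\mapsto gc-c$ is a homomorphism $G\to H_1(\Delta,\mathbf{Q})$.
It vanishes because $G$ is finite.
Hence $G$ fixes $c$, and in particular its first edge, which is a point of the normalization of $\Gamma$.
\end{proof}

\begin{prop}
\label{propranktwo}
In the situation of Proposition \ref{propfiber}, assume that $S$ is of general type and that $f$ has a degenerate fiber $S_t$.
Then $G$ contains no subgroup $H\simeq(\Z/r\Z)^2$ with $r$ a prime number different from $p$.
\end{prop}

\begin{proof}
Assume that $H$ exists.

First suppose that $S_t$ is irreducible.
Then $b_1(S_t)<2\gamma$, so $\gamma=1$ and $b_1(S_t)\le 1$.
The group $H$ consists of the translations of $F$ by $\Pic^0(F)[r]$.
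As these are defined over $K$, the Galois action on $H^1(F,\mu_r)=\Pic^0(F)[r]$ is trivial.
With $R$ and $L$ as in the proof of Lemma \ref{lemeuler}, we have $H^2(L,\mu_r)=0$ and hence an exact sequence
\[
0\to H^1(L,\mu_r)\to H^1(S_L,\mu_r)\to H^1(F,\mu_r)\to 0.
\]
The middle term thus has dimension $3$ over $\F_r$.
By the purity of the branch locus, the kernel of the residue map $H^1(S_L,\mu_r)\to\Z/r\Z$ along the unique component of $S_t$ is $H^1(S_R,\mu_r)=H^1(S_t,\mu_r)$.
The dimension of the last group is $b_1(S_t)$, since $S_t$ is a projective curve.
Hence $b_1(S_t)\ge 2$, a contradiction.

Now suppose that $D=(S_t)_{\mathrm{red}}$ is reducible.
Recall that the action of a group of order prime to $p$ is formally linear at a fixed point, so that its fixed locus is smooth.
Let $\Gamma$ be a component of $D$, and $I_\Gamma\subset H$ the subgroup fixing it pointwise.
By Proposition \ref{propfiber} (ii) and Lemma \ref{lembranch}, the group $H/I_\Gamma$ acts faithfully on the normalization of $\Gamma$ with a fixed point, so it is cyclic.
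The group $I_\Gamma$ is cyclic as well, since it acts faithfully on the normal line at a general point of $\Gamma$.
Thus both have order $r$, and $\Gamma$ is smooth.
A Kummer covering of degree $r$ of a projective curve cannot have exactly one branch point, because a principal divisor has degree zero.
Therefore $H$ has at least two fixed points on $\Gamma$, and exactly two if $\Gamma$ is rational.

At a fixed point of $H$, the action on the tangent plane is the diagonal action of $\mu_r\times\mu_r$.
So exactly two curves through this point are fixed pointwise by non-trivial elements of $H$, and they meet transversally.
If two components $\Gamma$ and $\Gamma'$ meet, then $I_\Gamma\neq I_{\Gamma'}$ by the smoothness of fixed loci, so their common points are fixed by $H$.
It follows that $D$ has simple normal crossings and that its nodes are fixed by $H$.

We claim that every component of $D$ is rational.
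For $\gamma=0$ this follows from $b_1(D)=0$.
For $\gamma=1$, the group $H$ acts freely on $F$, so no non-trivial element fixes a horizontal curve pointwise.
Hence every fixed point of $H$ on $D$ is a node.
Each component then contains at least two nodes, and the dual graph has a cycle.
This gives $1+2\sum_\Gamma g(\Gamma)\le b_1(D)\le 2$, which proves the claim.

Each $\Gamma$ is now a smooth rational curve containing at most two nodes, so $(K_S+D)\cdot\Gamma\le 0$.
Since $D\cdot S_t=0$, we obtain $K_S\cdot S_t\le 0$.
This is impossible on a surface of general type.
\end{proof}

\section{Inseparable coverings}
\subsection{Resolution of the singularities}
\label{sssing}

\begin{defn}
Let $\psi$ be a rational function with $d\psi\neq 0$ on a smooth curve over $k$.
The \textit{exponent} of $\psi$ at a closed point $P$ is $a_P(\psi)=\ord_P(d\psi)+1$.
\end{defn}

The exponent $a=a_P(\psi)$ is the least integer prime to $p$ occurring in the Laurent expansion of $\psi$.
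Hence $\psi$ is the sum of $x^a$ and a $p$-th power for a suitable uniformizer $x$ of the completed local ring.

We call $(a,b)$ a \textit{pair of exponents} if $a$ and $b$ are coprime integers, both prime to $p$.
We call it \textit{regular} if $a=1$, $b=1$, or $ab<0$.

\begin{lem}
\label{lemlocal}
Let $(a,b)$ be a pair of exponents.
Let $X$ be the normalization of $\Spec k[[x,y]]$ in the extension generated by a $p$-th root of $\varphi=x^a+y^b$.
Let $D_1$ and $D_2$ be the reduced inverse images in $X$ of the two axes.
\begin{enumerate}
\item If $(a,b)$ is regular, then $X$ is regular. If $a,b\ge 2$, then $X$ is singular.
\item The exceptional fiber $Z$ of the minimal resolution of $X$ satisfies $H^1(Z,\Z/m\Z)=0$ for $m$ prime to $p$.
\item An automorphism of $X$ preserving each of $D_1$ and $D_2$ preserves each irreducible component of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $b<0<a$, then $\varphi=y^b(1+x^ay^{-b})$ is the $b$-th power of a coordinate.
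If $a=1$ and $b>0$, then $\varphi$ is a coordinate.
Up to symmetry these are all the regular pairs, and in each case we adjoin a $p$-th root of a coordinate.
If $a,b\ge 2$, then the hypersurface $z^p=x^a+y^b$ has an isolated singular point.
It is therefore normal and equal to $X$.

(ii) We may assume $ab>0$.
Let $W\to\Spec k[[x,y]]$ be a regular toric modification containing the divisor $\Gamma_0$ on which $x$ and $y$ have orders $|b|$ and $|a|$.
Let $T\subset W$ be the reduced total transform of the curve $xy(x^{|a|}+y^{|b|})=0$.
Since $a$ and $b$ are coprime, $x^a/y^b$ is a coordinate on $\Gamma_0$.
So $T$ consists of a chain joining the two axes and a third branch meeting $\Gamma_0$ transversally at one point.
Let $W'$ be the normalization of $W$ in the given extension.
We describe it above each exceptional point of $W$.

At a node $uv=0$ of $T$, we have $\varphi=u^iv^j\cdot(\text{unit})$ with $(i,j)\not\equiv(0,0)\bmod p$.
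Indeed, at a node of the chain, $\varphi$ is a unit times $x^a$ or $y^b$, and neither is a $p$-th power in the character lattice.
At the remaining node, the order $\pm ab$ of $\varphi$ along $\Gamma_0$ is prime to $p$.
We can absorb the unit in $u$ or $v$.
Thus $W'$ is formally toric there, and it is resolved by a chain of smooth rational curves joining the two branches.

Let $u=0$ be an equation of $T$ at one of its smooth points.
If the order $i$ of $\varphi$ along $u=0$ is prime to $p$, then we may assume $\varphi=u^i$.
If $p$ divides $i$, then the component is not $\Gamma_0$.
The restriction of $\varphi/u^i$ to it is then a power prime to $p$ of the toric coordinate.
So $\varphi/u^i$ minus a constant is a coordinate complementary to $u$.
In both cases $W'$ and the reduced inverse image of $T$ are regular.

We obtain a resolution $\widetilde{X}\to X$ on which the reduced inverse image of $D_1\cup D_2$ has simple normal crossings.
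Its dual graph is a tree with at most three leaves, and its exceptional curves are rational.
The exceptional fiber of $\widetilde{X}$ maps onto $Z$ with connected fibers, which gives (ii).

(iii) Starting from the minimal resolution, we repeatedly blow up all the points at which the reduced inverse image of $D_1\cup D_2$ does not have simple normal crossings.
Each step is dominated by $\widetilde{X}$, so the process ends with a resolution $X_1$.
The automorphism lifts to $X_1$, since the process is canonical.

The morphism $\widetilde{X}\to X_1$ is a sequence of blow-ups, each of which subdivides an edge of the dual graph or attaches a leaf.
Hence the dual graph for $X_1$ is also a tree with at most three leaves.
Two of them are $D_1$ and $D_2$.
The automorphism therefore fixes all the leaves, and hence the whole tree.
\end{proof}

\begin{prop}
\label{propcover}
Let a finite group $G$ act faithfully on a surface $Y$, and assume that the action extends to a smooth connected algebraic group.
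Let $\varphi\in k(Y)^G$.
Assume that at each closed point $w\in Y$ there are formal coordinates $x,y$ and a pair of exponents $(a,b)$ satisfying the following conditions:
\begin{enumerate}
\item $\varphi-x^a-y^b$ is a $p$-th power in the fraction field of $k[[x,y]]$.
\item If $(a,b)$ is not regular, then $G$ fixes $w$ and preserves each of the two axes.
\end{enumerate}
Let $S'$ be the normalization of $Y$ in $k(Y)(\varphi^{1/p})$, and $S\to S'$ the minimal resolution, with $\nu$ exceptional curves.
Then $G$ acts faithfully and cohomologically trivially on $S$.
We have $b_2(S)=b_2(Y)+\nu$ and $b_i(S)=b_i(Y)$ for $i\neq 2$.
\end{prop}

\begin{proof}
The action extends to $S'$ by fixing $\varphi^{1/p}$, and lifts to $S$.
The completed local rings of $S'$ are those of Lemma \ref{lemlocal}.
Put $\Lambda=\Z/m\Z$ with $m$ prime to $p$, and let $h\colon S\to Y$ be the projection.
Since $S'\to Y$ is a universal homeomorphism, we have $h_*\Lambda=\Lambda$ and $R^1h_*\Lambda=0$ by Lemma \ref{lemlocal} (ii).
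The sheaf $R^2h_*\Lambda$ has finite support, and $G$ acts trivially on its group of sections $\Lambda^\nu$ by Lemma \ref{lemlocal} (iii).

On cohomology we have $h_*h^*=p$, so $h^*$ is injective.
By the Leray spectral sequence, $h^*$ is bijective in degrees other than $2$, and
\[
0\to H^2(Y,\Lambda)\to H^2(S,\Lambda)\to\Lambda^\nu\to 0
\]
is exact.
This gives the Betti numbers.
The group $G$ acts trivially on $H^*(Y,\Lambda)$ by Lemma \ref{lemhom}.
For $\xi\in H^2(S,\Lambda)$ and $g\in G$, we can write $g\xi-\xi=h^*\beta$.
Then $p\beta=gh_*\xi-h_*\xi=0$, so $g\xi=\xi$.
\end{proof}

\subsection{Construction of the surfaces}
\label{ssex}

\begin{lem}
\label{lemgt}
Let $f\colon S\to B$ be a fibration with $g(B)\ge 2$ whose general fiber is an integral curve of arithmetic genus at least $2$.
Then $S$ is of general type.
\end{lem}

\begin{proof}
Every curve of geometric genus at most one on $S$ lies in a fiber.
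So we may contract $(-1)$-curves without changing the general fiber, and assume that $S$ is minimal.
By the classification of surfaces (\cite{mu}, \cite{bm}), if $S$ is not of general type, then either $K_S$ is numerically trivial or $S$ is covered by integral curves of arithmetic genus at most one.
The first case contradicts $K_S\cdot S_t>0$.
In the second case the general covering curve is a general fiber of $f$, which is again a contradiction.
\end{proof}

\begin{prop}
\label{propcyclic}
Let $G$ be a finite cyclic group and $q\ge 3$ an integer.
There is a minimal surface $S$ of general type and of maximal Albanese dimension, with $q(S)=q$ and $e(S)>0$, on which $G$ acts faithfully and cohomologically trivially.
Every numerically trivial automorphism of this surface belongs to $G$.
\end{prop}

\begin{proof}
Write $|G|=rp^s$ with $r$ prime to $p$.
Let $B$ be a curve of genus $q-1$ and $\tau\in k(B)$ a function with $d\tau\neq 0$.
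Choose a finite set $\Sigma\subset B(k)$ which contains the zeros and the poles of $d\tau$ and whose cardinality is divisible by $r$.

There is a $G$-covering $C\to B$ which is totally ramified over $\Sigma$ and \'etale elsewhere.
Indeed, since $\Pic^0(B)$ is divisible, some function has a divisor of the form $\Sigma-rD$, and we adjoin its $r$-th root.
By the Riemann--Roch theorem, some function $\theta$ has poles exactly at the points of $\Sigma$, all of order prime to $p$.
We adjoin the Artin--Schreier--Witt extension defined by the Witt vector $(\theta,0,\ldots,0)$ of length $s$.
For $s>0$ its inertia groups over $\Sigma$ surject onto $\Z/p\Z$, so they are equal to $\Z/p^s\Z$.

We regard $\tau$ as a function on $C$.
Its exponent is $1$ except at points above $\Sigma$, and these points are fixed by $G$.
Let $N$ be the absolute value of the product of its exponents, an integer prime to $p$.

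Let $E$ be an ordinary elliptic curve and embed $G$ in $E(k)$.
Let $\omega$ be a non-zero regular $1$-form on $E/G$, and $\psi_0$ a function on $E/G$ with a pole of order prime to $p$.
Then $d\psi_0=\lambda\omega$ with $\lambda$ non-constant.
Choose $c>0$ with $1+pc\equiv 0\bmod N$, and put $\psi=\lambda^{pc}\psi_0$.
We have
\[
d\psi=\lambda^{1+pc}\omega .
\]
Hence the exponents of $\psi$, regarded as a function on $E$, are all congruent to $1$ modulo $N$.
At least one of them is $\ge 2$.

Let $Y$ be the quotient of $E\times C$ by the free action $g(P,P')=(P+g,gP')$, and put $\varphi=\psi+\tau$.
The connected group $E$ acts on $Y$ by translations in the first factor.
The subgroup $G\subset E$ acts faithfully, and $g\in G$ acts as the automorphism induced by $(P,P')\mapsto(P,g^{-1}P')$.
At the image of $(P,P')$, the first condition of Proposition \ref{propcover} holds with the pair $(a_P(\psi),a_{P'}(\tau))$.
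If this pair is not regular, then $P'$ is fixed by $G$, so the second condition holds too.
We obtain a surface $S$ with a faithful and cohomologically trivial action of $G$.

We have $H^1(Y)=H^1(E)\oplus H^1(B)$ and $e(Y)=0$, so $q(S)=q$ and $e(S)=\nu$.
Since $g(C)\ge 2$, the form $d\tau$ has a zero on $C$.
Thus some pair has both exponents $\ge 2$, and $\nu>0$ by Lemma \ref{lemlocal} (i).
The surface $S'$ is finite over $(E/G)\times B$.
Hence $S$ has maximal Albanese dimension, and its rational curves are exceptional over $S'$.
In particular $S$ is minimal.

A general fiber of $S\to B$ is universally homeomorphic to $E$.
Above a point with $a=a_P(\psi)\ge 2$, it has the local equation $z^p=x^a$.
So it is integral, of arithmetic genus at least $1+(p-1)(a-1)/2\ge 2$.
By Lemma \ref{lemgt}, the surface $S$ is of general type.

Finally, a numerically trivial automorphism has a fixed point, since its Lefschetz number $e(S)$ is not zero.
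It therefore acts trivially on the Albanese variety, and is an automorphism over $(E/G)\times B$.
The separable degree of $S$ over this surface is $|G|$, which gives the last assertion.
\end{proof}

\begin{prop}
\label{propaffine}
Let $Q\ge 3$ be a power of $p$.
There is a uniruled surface $S$ of general type, with $q(S)\ge 3$ and $b_2(S)>2$, on which $G=\F_Q\rtimes\F_Q^\times$ acts faithfully and cohomologically trivially.
\end{prop}

\begin{proof}
Let $G$ act on $\PP^1$ by affine transformations of the coordinate $u$.
The function $\psi=(u^Q-u)^{1-Q}$ is invariant, and
\[
d\psi=-(u^Q-u)^{-Q}du .
\]
Its exponent is $a=Q^2-1$ at $\infty$, is $1-Q$ at the points of $\F_Q$, and is $1$ elsewhere.

Put $M=1+pa$, and let $C$ be the smooth projective model of $v^p-v=\tau^M$.
Its genus is $(p-1)pa/2\ge 3$.
Since $C$ is \'etale over the affine $\tau$-line and has a single point at infinity, the divisor of $d\tau$ is $(2g(C)-2)\infty$.
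So the exponent of $\tau$ is $(p-1)pa-1$ at $\infty$, and is $1$ elsewhere.
It is prime to $a$, and hence also to $Q-1$.

We apply Proposition \ref{propcover} to $Y=\PP^1\times C$ and $\varphi=\psi+\tau$.
The action extends to $\mathrm{PGL}_2$.
The only pair which is not regular occurs at $(\infty,\infty)$.
This point is fixed by $G$, and the axes through it are preserved.
Both exponents there are $\ge 2$, so $\nu>0$.
The resulting surface $S$ has $q(S)=g(C)$ and $b_2(S)=2+\nu>2$.

A general fiber of $S\to C$ is an integral rational curve with a singular point $z^p=x^a$.
Its arithmetic genus is at least $(p-1)(a-1)/2\ge 2$.
Thus $S$ is uniruled, and it is of general type by Lemma \ref{lemgt}.
\end{proof}

\section{Classification of the groups}
\label{smain}
\subsection{Statement and consequences}

\begin{thm}
\label{thmmain}
Let $G$ be a finite group.
\begin{enumerate}
\item $G$ acts faithfully and numerically trivially on a non-uniruled surface $S$ of general type with $q(S)\ge 3$ and $e(S)\neq 0$ if and only if $G$ is cyclic.
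\item $G$ acts faithfully and numerically trivially on a uniruled surface $S$ of general type with $q(S)\ge 3$ and $b_2(S)\neq 2$ if and only if $G$ is isomorphic to a subgroup of $\F_Q\rtimes\F_Q^{\times}$ for a power $Q$ of $p$.
\end{enumerate}
The same assertions hold for cohomologically trivial actions.
\end{thm}

The proof is given in Subsection \ref{ssproof}.
We first record three consequences of the results above, which need no assumption on $e(S)$ or $b_2(S)$.
We write $\Aut_{\mathrm{nt}}(S)$ for the group of numerically trivial automorphisms.

\begin{cor}
\label{corall}
Let $S$ be a surface of general type with $q(S)\ge 3$.
If $S$ is not uniruled, then $\Aut_{\mathrm{nt}}(S)$ is a subgroup of an elliptic curve over an extension of $k$.
If $S$ is uniruled, then it is a subgroup of $\mathrm{PGL}_2$ over an extension of $k$.
\end{cor}

\begin{proof}
We may assume that the group is not trivial.
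Let $f$ be the fibration of Proposition \ref{propexist}.
Every rational curve on $S$ lies in a fiber, so $S$ is uniruled if and only if $\gamma=0$.
The assertion now follows from Proposition \ref{propfiber} (iii).
\end{proof}

\begin{cor}[Rigidity]
Let $S$ be a surface of general type with $q(S)\ge 3$.
If the Albanese morphism is smooth over a dense open subset of its image, then $\Aut_{\mathrm{nt}}(S)$ is trivial.
\end{cor}

\begin{proof}
Assume the contrary, and keep the notation of the proof of Proposition \ref{propexist}.
If $Z$ is a curve, then the general fiber of $f$ is smooth of genus $\gamma\le 1$, which is impossible for a surface of general type.

If $Z$ is a surface, then $Y=Z\times_{Z/E}B$ is an $E$-torsor over $B$, and $S\to Y$ is generically finite and separable.
The induced morphism $F\to Y_{\overline{K}}$ is separable, so it is \'etale because $\gamma\le 1$.
By the invariance of \'etale coverings under purely inseparable base change, the normalization $S_K$ of $Y_K$ in $k(S)$ is \'etale over $Y_K$.
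Thus $S_K$ is smooth of genus one, which is again impossible.
\end{proof}

\begin{cor}
For every $p$ and every $q\ge 3$, the order of $\Aut_{\mathrm{nt}}(S)$ takes all positive integer values on the minimal surfaces of general type of maximal Albanese dimension and irregularity $q$.
\end{cor}

\begin{proof}
This is contained in Proposition \ref{propcyclic}.
\end{proof}

\subsection{Proof of the classification}
\label{ssproof}

A surface of maximal Albanese dimension is not uniruled, and $\F_Q\rtimes\F_Q^\times$ embeds in the corresponding group for $Q^2$.
So the existence of cohomologically trivial actions follows from Propositions \ref{propcyclic} and \ref{propaffine}.

Conversely, let $G\neq 1$ act faithfully and numerically trivially on a surface $S$ of general type with $q(S)\ge 3$.
Let $f\colon S\to B$ be the fibration of Proposition \ref{propexist}.

(i) Suppose that $S$ is not uniruled and $e(S)\neq 0$.
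Then $\gamma=1$, and $G$ is a subgroup of an elliptic curve in characteristic $p$.
So it is abelian and its $p$-part is cyclic.
By Lemma \ref{lemeuler} (ii), the fibration has a degenerate fiber.
By Proposition \ref{propranktwo}, the other Sylow subgroups are cyclic too.
Hence $G$ is cyclic.

(ii) Suppose that $S$ is uniruled and $b_2(S)\neq 2$.
Then $\gamma=0$, so $R^1f_*\Ql=0$ by Lemma \ref{lemeuler} (i) and $b_1(S)=b_1(B)$.
We have $e(S)-2e(B)=b_2(S)-2\neq 0$.
Hence there is a degenerate fiber, and it is reducible since $\gamma=0$.

By Lemma \ref{lembranch}, the group $G$ stabilizes a component of this fiber and a point of its normalization.
So it preserves a valuation of $k(S)$ with value group $\Z^2$ and residue field $k$.
Sending $g$ to the map which takes the value of $u\in k(S)^\times$ to the residue class of $g(u)/u$, we obtain a homomorphism $G\to\Hom(\Z^2,k^\times)$.
Its kernel $P$ is a $p$-group \cite[Chapter VI, \S 12]{zs}.
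By the Schur--Zassenhaus theorem, $G$ is the semidirect product of $P$ and an abelian group of order $n$ prime to $p$.
This abelian group is cyclic by Proposition \ref{propranktwo}.

If $P=1$, then $G$ embeds in $\F_Q^\times$ for a suitable $Q$.
Otherwise $P\subset\mathrm{PGL}_2(\overline{K})$ has a unique fixed point on $F\simeq\PP^1$, and $G$ fixes it.
Then $G\simeq P\rtimes\mu_n$, where $P$ is a vector space over $\F_p(\mu_n)$ on which $\mu_n$ acts by scalars.
With $Q=|P|$, this group is isomorphic to $\F_Q\rtimes\mu_n\subset\F_Q\rtimes\F_Q^\times$.
This completes the proof of Theorem \ref{thmmain}. \qed

\begin{thebibliography}{99}

\bibitem{bm} E.~Bombieri and D.~Mumford,
\textit{Enriques' classification of surfaces in char.~$p$, II},
in Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 23--42.

\bibitem{ca} J.-X.~Cai,
\textit{Automorphisms of a surface of general type acting trivially in cohomology},
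Tohoku Math. J. \textbf{56} (2004), 341--355.

\bibitem{clz} J.-X.~Cai, W.~Liu and L.~Zhang,
\textit{Automorphisms of surfaces of general type with $q\ge 2$ acting trivially in cohomology},
Compos. Math. \textbf{149} (2013), 1667--1684.

\bibitem{cl} F.~Catanese and W.~Liu,
\textit{On topologically trivial automorphisms of compact K\"ahler manifolds and algebraic surfaces},
Rend. Lincei Mat. Appl. \textbf{32} (2021), 181--211.

\bibitem{dl} P.~Deligne and G.~Lusztig,
\textit{Representations of reductive groups over finite fields},
Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{dm} I.~Dolgachev and G.~Martin,
\textit{Numerically trivial automorphisms of Enriques surfaces in characteristic $2$},
J. Math. Soc. Japan \textbf{71} (2019), 1181--1200.

\bibitem{kt} T.~Katsura and Y.~Takeda,
\textit{Quotients of abelian and hyperelliptic surfaces by rational vector fields},
J. Algebra \textbf{124} (1989), 472--492.

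\bibitem{li} C.~Liedtke,
\textit{Uniruled surfaces of general type},
Math. Z. \textbf{259} (2008), 775--797.

\bibitem{ml} M.~Martin-Deschamps and R.~Lewin-M\'en\'egaux,
\textit{Applications rationnelles s\'eparables dominantes sur une vari\'et\'e de type g\'en\'eral},
Bull. Soc. Math. France \textbf{106} (1978), 279--287.

\bibitem{mk} S.~Mukai,
\textit{Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics},
Kyoto J. Math. \textbf{53} (2013), 515--532.

\bibitem{mu} D.~Mumford,
\textit{Enriques' classification of surfaces in char $p$: I},
in Global Analysis, Univ. Tokyo Press, 1969, 325--339.

\bibitem{pe} C.~A.~M.~Peters,
\textit{Holomorphic automorphisms of compact K\"ahler surfaces and their induced actions in cohomology},
Invent. Math. \textbf{52} (1979), 143--148.

\bibitem{ra1} M.~Raynaud,
\textit{Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes},
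S\'eminaire Bourbaki 1964/65, Exp.~286.

\bibitem{ra2} M.~Raynaud,
\textit{Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$},
in C.~P.~Ramanujam: A Tribute, Springer, 1978, 273--278.

\bibitem{we} R.~Weissauer,
\textit{Vanishing theorems for constructible sheaves on abelian varieties over finite fields},
Math. Ann. \textbf{365} (2016), 559--578.

\bibitem{zs} O.~Zariski and P.~Samuel,
\textit{Commutative Algebra, Vol.~II},
Van Nostrand, 1960.

\end{thebibliography}
\end{document}
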